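\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{V}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Tensor modules on a sphere via rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Billig and Nilsson constructed simple modules with compatible actions of functions and vector fields on the sphere $\Sp^2$, and showed that they generate a monoidal category equivalent to that of finite-dimensional rational $\GL_2$-modules. We give a short, self-contained proof of this theorem. Over the field of rational functions the problem is solved by row reduction, and a single lemma on clearing denominators brings the answer back to the sphere.
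\end{abstract}

\section{Introduction}

The polynomial vector fields on a smooth irreducible affine variety form a simple Lie algebra $\D$, by a theorem of Jordan \cite{J}. Its representations were first studied on special varieties, for instance by Rudakov \cite{Ru} on affine space and by Billig and Futorny \cite{BF} on the torus. The work on the torus showed the importance of $A\D$-modules, on which the algebra $A$ of functions acts along with $\D$.

Billig and Nilsson \cite{BN} took up the case of $\Sp^2$. They attached to each simple rational $\GL_2$-module a tensor module, finitely generated over $A$. Their main theorem says that these $A\D$-modules are simple, and that they generate a semisimple monoidal category equivalent to the category of finite-dimensional rational $\GL_2$-modules.

The hard step in \cite{BN} is a density statement: for a simple $\gl_2$-module $U$, each nonzero submodule of $A[z^{-1}]\otimes U$ contains some $z^nA\otimes U$. It is proved with raising and lowering operators, a valuation at each point of the chart, and the Nullstellensatz, while keeping track of powers of $z$. Billig, Futorny and Nilsson \cite{BFN} extended the simplicity theorem to gauge modules on any smooth affine variety by the same method, adding the Jacobson density theorem. More recent work \cite{BB,BiR} rests on a local decomposition of the algebra governing $A\D$-modules, which goes back to \cite{XL,BIN} in the case of affine space.

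In this paper we prove the whole theorem without the density statement or the structure theory. We work in $K\otimes U$, where $K$ is the field of rational functions. There are two steps. First, the $\D$-stable $K$-subspaces of $K\otimes U$ come from submodules of $U$, and likewise for maps (Proposition~\ref{generic}). Second, an inclusion of finitely generated $A\D$-modules can be tested over $K$ (Lemma~\ref{clear}). So $K\otimes U$ is spanned by at most one $A\D$-submodule that is finitely generated over $A$. Simplicity (Theorem~\ref{simple}), the decomposition of tensor products (Theorem~\ref{product}) and the equivalence of categories (Corollary~\ref{equiv}) then take a few lines each. We use neither valuations at points, nor the Nullstellensatz, nor Jacobson's theorem.

The simplification comes from passing to $K$ at the outset; the individual tools have precedents. Lemma~\ref{ideal} is well known. Lemma~\ref{clear} is the annihilator argument that Billig, Ingalls and Nasr \cite[Lemma 4.2]{BIN} and Bouaziz and Rocha \cite[Lemma 1.1]{BoR} used to prove torsion-freeness and projectivity. The first identity in \eqref{ops} is from \cite{BN}, as is the pole computation in Theorem~\ref{gen}. Descent to the constants by row reduction is standard in differential algebra, and restriction to the function field is familiar for connections, see for example \cite{Ka}. All of these tools are proved below in the form we need. We assume only basic commutative algebra and the finite-dimensional representation theory of $\GL_2$.

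\section{Generalities}

Let $\kk$ be an algebraically closed field of characteristic zero, and put
\[A=\kk[x,y,z]/\langle x^2+y^2+z^2-1\rangle,\qquad \D=\Der_{\kk}(A).\]
The ring $A=\kk[x,y]\oplus\kk[x,y]z$ is a noetherian domain. We write $K$ for its field of fractions and $A_{(h)}$ for $A[h^{-1}]$.

An {\bf $A\D$-module} is a module over both $A$ and $\D$ in which the Leibniz rule $\eta\cdot(am)=\eta(a)m+a(\eta\cdot m)$ holds. We call it {\bf finite} if it is finitely generated over $A$. The tensor product of two $A\D$-modules is $M\otimes_AN$, with $\eta\cdot(m\otimes n)=\eta\cdot m\otimes n+m\otimes\eta\cdot n$.

\subsection*{Chart parameters}
On the chart $z\neq0$ we use the parameters $t_1=x$ and $t_2=y$. Since $K$ is algebraic over $\kk(x,y)$, the partial derivatives $\del_1,\del_2$ extend uniquely to $K$, and each $\eta\in\D$ equals $\sum_j\eta(t_j)\del_j$. From $\del_jz=-t_j/z$ we see that $\del_j$ preserves $A_{(z)}$ and that
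\[\eta_j:=z\del_j\in\D.\]

If $f\in K$ is killed by $\del_1$ and $\del_2$, then $f\in\kk$. Indeed, applying $\del_j$ to the monic minimal equation of $f$ over $\kk(x,y)$ gives an equation of smaller degree. So the coefficients of the minimal equation are constant, and $f$ is algebraic over $\kk$.

\subsection*{Clearing denominators}

\begin{lemma}\label{ideal}
A nonzero ideal $I\subset A$ which is stable under $\D$ is equal to $A$.
\end{lemma}
\begin{proof}
Take $0\neq a+bz\in I$ with $a,b\in\kk[x,y]$. Then $(a+bz)(a-bz)\in I$ is a nonzero polynomial in $x,y$, so one of its iterated partial derivatives is a nonzero constant. The ideal $IA_{(z)}$ is stable under $\del_j=z^{-1}\eta_j$, hence it contains $1$. Thus $z^n\in I$ for large $n$. By symmetry also $x^n,y^n\in I$ for large $n$, and then $1=(x^2+y^2+z^2)^{3n}\in I$.
\end{proof}

\begin{lemma}\label{clear}
Let $M$ and $N$ be submodules of an $A\D$-module, with $M$ finite. Suppose that for each $m\in M$ there is a nonzero $a\in A$ with $am\in N$. Then $M\subset N$.
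\end{lemma}
\begin{proof}
The ideal $I=\{a\in A\mid aM\subset N\}$ is nonzero because $M$ is finite and $A$ is a domain. It is $\D$-stable because $\eta(a)m=\eta\cdot(am)-a(\eta\cdot m)$. By Lemma~\ref{ideal} it contains $1$.
\end{proof}

\section{A class of $A\D$-modules}

All $\gl_2$- and $\GL_2$-modules will be finite-dimensional. For a $\gl_2$-module $U$ put $U_K=K\otimes_{\kk}U$, and let $\eta\in\D$ act on $U_K$ by the operator
\begin{equation}\label{action}
L(\eta)=\eta\otimes1+J_\eta,\qquad J_\eta=\sum_{i,j}\del_i(\eta(t_j))\otimes E_{ij}\in\gl_2(K),
\end{equation}
where the $E_{ij}$ are the matrix units. The relation $[\del_i,\eta]=\sum_l\del_i(\eta(t_l))\del_l$ gives $J_{[\eta,\mu]}=\eta(J_\mu)-\mu(J_\eta)+[J_\eta,J_\mu]$, so $L$ is a representation. The Leibniz rule holds even for coefficients in $K$. Hence $U_K$ is an $A\D$-module, and the $K$-span $KN$ of a submodule $N$ is again $\D$-stable. The submodule $A_{(z)}\otimes U$ is the one studied in \cite{BN}.

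It is clear from \eqref{action} that a $\gl_2$-homomorphism $f:U\to W$ induces an $A\D$-homomorphism $1\otimes f$, and that $U_K\otimes_KW_K=(U\otimes W)_K$ as $A\D$-modules.

\begin{prop}\label{generic}
Let $U$ and $U'$ be $\gl_2$-modules.
\begin{enumerate}
\item Each $\D$-stable $K$-subspace $N\subset U_K$ equals $W_K$ for a $\gl_2$-submodule $W\subset U$.
\item Each $K$-linear map $\Phi:U_K\to U'_K$ commuting with $\D$ equals $1\otimes f$ for a $\gl_2$-homomorphism $f:U\to U'$.
\end{enumerate}
\end{prop}
\begin{proof}
Formula \eqref{action} gives
\begin{equation}\label{ops}
\begin{aligned}
z\otimes E_{ij}&=L(t_i\eta_j)-t_iL(\eta_j),\\
z\del_j\otimes1&=L(\eta_j)-\textstyle\sum_i\del_i(z)\otimes E_{ij}.
\end{aligned}
\end{equation}
As we may divide by $z$, the operators $1\otimes E_{ij}$ and $\del_j\otimes1$ preserve $N$ and commute with $\Phi$.

Fix bases of $U$ and $U'$. The matrix entries of $\Phi$ are killed by both $\del_j$, so $\Phi=1\otimes f$, and $f$ commutes with all $E_{ij}$. This is the second claim.

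For the first, let $w$ be a vector of the reduced row echelon basis of $N$. Its coordinates in the pivot positions are $0$ or $1$. So the vector $(\del_j\otimes1)w\in N$ vanishes in all pivot positions, and is therefore zero. Thus $w\in U$. Consequently $N=W_K$ for $W=N\cap U$, which is stable under all $E_{ij}$.
\end{proof}

\begin{defi}
A {\bf lattice} in $U_K$ is a finite $A\D$-submodule $M$ with $KM=U_K$.
\end{defi}

\begin{cor}\label{unique}
There is at most one lattice in $U_K$, and it lies in $A_{(z)}\otimes U$. If $U$ is simple, then each nonzero finite submodule of $U_K$ is a lattice, is contained in every nonzero submodule of $U_K$, and is therefore simple.
\end{cor}
\begin{proof}
By Lemma~\ref{clear}, a lattice is contained in every submodule $N$ with $KN=U_K$. For $N$ we may take another lattice, or $A_{(z)}\otimes U$. If $U$ is simple, then $KN=U_K$ for every nonzero submodule $N$ by Proposition~\ref{generic}.
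\end{proof}

\section{Explicit construction of modules}

Let $V$ be the natural $\gl_2$-module, with basis $e_1,e_2$. For $\lambda\in\kk$, let $\kk_\lambda$ be $\kk$ with $\gl_2$ acting through $\lambda\tr$. We recall the classical facts we need. The simple $\gl_2$-modules are
\[U(m,\lambda)=S^mV\otimes\kk_\lambda,\qquad m\geq0,\quad\lambda\in\kk.\]
(In \cite{BN} this is $U^\alpha_m$ with $\alpha=m+2\lambda$.) The rational $\GL_2$-modules are the direct sums of modules $U(m,\lambda)$ with $\lambda\in\Z$, where the group acts on $\kk_\lambda$ by $\det^\lambda$. Their submodules and homomorphisms are the same for $\GL_2$ as for $\gl_2$.

\begin{prop}\label{exist}
For every rational $\GL_2$-module $U$ there is a lattice in $U_K$.
\end{prop}
\begin{proof}
If $M\subset U_K$ and $N\subset W_K$ are lattices, then so are $M\oplus N$, the image of $M\otimes_AN$ in $(U\otimes W)_K$, and the image of $M$ in $(U/U')_K$ for a submodule $U'$. It therefore suffices to treat $V$ and $\kk_\lambda$ with $\lambda\in\Z$.

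For $f\in A$ put $df=\sum_i\del_if\otimes e_i\in V_K$. By \eqref{action},
\begin{equation}\label{forms}
\eta\cdot df=d(\eta(f)).
\end{equation}
Hence $\Omega=\sum_{f\in A}A\,df=A\,dx+A\,dy+A\,dz$ is a lattice in $V_K$.

Identify $\Lambda^2V$ with $\kk_1$ by $e_1\wedge e_2\mapsto1$, and put $\omega^\lambda=z^{-\lambda}\otimes1\in(\kk_\lambda)_K$ and $\omega=\omega^1$. The image of $\Omega\otimes_A\Omega$ in $(\kk_1)_K$ is spanned by
\[dy\wedge dz=x\omega,\qquad dz\wedge dx=y\omega,\qquad dx\wedge dy=z\omega,\]
so it equals $A\omega$. Thus $\eta\cdot\omega=c_\eta\omega$ with $c_\eta\in A$. Now \eqref{action} gives $\eta\cdot\omega^\lambda=\lambda c_\eta\omega^\lambda$, so $A\omega^\lambda$ is a lattice for each $\lambda\in\Z$.
\end{proof}

We denote the unique lattice in $U_K$ by $F(U)$. The proof shows that $F(U\oplus W)=F(U)\oplus F(W)$, and that
\begin{equation}\label{explicit}
F(U(m,\lambda))=\sum_{a+b+c=m}A\,(dx)^a(dy)^b(dz)^c\,\omega^\lambda.
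\end{equation}
For a homomorphism $f:U\to W$, Lemma~\ref{clear} gives $(1\otimes f)F(U)\subset F(W)$. So $F$ is a functor.

\section{Tensor modules}

We now compare lattices with the tensor modules of \cite{BN}. For $h\in\{x,y,z\}$, use the other two coordinates as parameters $t^h_1,t^h_2$ on the chart $h\neq0$. By symmetry, everything above holds in this chart, and we mark the corresponding objects by a superscript $h$. In particular $U^z_K=U_K$. For two charts $g,h$, the Jacobian matrix $C_{hg}\in\GL_2(K)$ is given by $C_{hg}e_i=\sum_j\del^h_j(t^g_i)e_j$. The chain rule says that $C_{hg}\,d^gf=d^hf$, whence $C_{hg}C_{gz}=C_{hz}$.

Let $(U,\rho)$ be a rational $\GL_2$-module. A {\bf tensor module} of type $U$ is a finite $A\D$-module $M$ that admits injective $A\D$-homomorphisms
\[\varphi_h:M\to A_{(h)}\otimes U\subset U^h_K,\qquad h\in\{x,y,z\},\]
with $\varphi_h=\rho(C_{hg})\varphi_g$ for all $g,h$. Let $\T$ be the full subcategory of $A\D$-modules formed by the tensor modules of all types.

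\begin{prop}\label{charts}
The module $F(U)$ is a tensor module of type $U$. Every tensor module of type $U$ is isomorphic to $F(W)$ for a submodule $W\subset U$.
\end{prop}
\begin{proof}
We claim that $\rho(C_{hz}):U_K\to U^h_K$ commutes with $\D$. For $U=V$ this follows from \eqref{forms}, since the elements $df$ span $V_K$. The claim passes to direct sums, tensor products and quotients, so it holds for $\kk_1=\Lambda^2V$. For $\kk_\lambda$ it reads
\[\lambda\bigl(\eta(D)/D+\tr J^h_\eta-\tr J_\eta\bigr)=0,\qquad D=\det C_{hz},\]
which follows from the case $\lambda=1$. So the claim holds for all rational $U$.

Thus $\rho(C_{hz})F(U)$ is a lattice in $U^h_K$, and it lies in $A_{(h)}\otimes U$ by Corollary~\ref{unique}. We take for $\varphi_h$ the restriction of $\rho(C_{hz})$ to $F(U)$.

Conversely, if $M$ is a tensor module of type $U$, then $K\varphi_z(M)=W_K$ for a submodule $W\subset U$ by Proposition~\ref{generic}. So $\varphi_z(M)$ is the lattice $F(W)$.
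\end{proof}

\begin{thm}\label{simple}
Let $U$ be a simple rational $\GL_2$-module. Up to isomorphism, $F(U)$ is the only nonzero tensor module of type $U$. It is a simple $A\D$-module, and it is the socle of $A_{(z)}\otimes U$.
\end{thm}
\begin{proof}
Combine Proposition~\ref{charts} and Corollary~\ref{unique}.
\end{proof}

The explicit generators and the integrality condition of \cite{BN} can also be recovered. They are not needed in the last section.

\begin{thm}\label{gen}
The module $A_{(z)}\otimes U(m,\lambda)$ has a nonzero finite submodule if and only if $\lambda\in\Z$. This submodule is then unique, and it is generated as an $A\D$-module by
\[w_m=z^{-m-\lambda}(xe_1+ye_2)^m.\]
\end{thm}
\begin{proof}
If $\lambda\in\Z$, then by \eqref{explicit} the vector $w_m=(-dz)^m\omega^\lambda$ is a nonzero element of the simple module $F(U(m,\lambda))$. Uniqueness is part of Corollary~\ref{unique}.

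Conversely, let $M$ be a nonzero finite submodule, hence a lattice. Put $u=e_1^m\otimes1$, so that $E_{12}u=0$ and $E_{22}u=\lambda u$. The $A$-module $P=\{g\in A_{(z)}\mid g\otimes u\in M\}$ is nonzero and finitely generated. Since $\bigcap_nz^nA=0$, there is a largest integer $n$ with $P\subset z^nA$. Choose $z^na\in P$ with $a\in A\setminus zA$. Then
\[\eta_2\cdot(z^na\otimes u)=\bigl(z^n\eta_2(a)-(n+\lambda)z^{n-1}ya\bigr)\otimes u\]
lies in $M$, so $(n+\lambda)ya\in zA$. Both $y$ and $a$ are nonzero in the domain $A/zA=\kk[x,y]/\langle x^2+y^2-1\rangle$. Hence $\lambda=-n$.
\end{proof}

\section{Tensor product decomposition}

\begin{thm}\label{product}
For rational $\GL_2$-modules $U$ and $W$, the natural map $F(U)\otimes_AF(W)\to(U\otimes W)_K$ is an isomorphism onto $F(U\otimes W)$. In particular, a tensor product of simple tensor modules is a direct sum of simple tensor modules.
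\end{thm}
\begin{proof}
The image is a lattice, so it equals $F(U\otimes W)$. The map becomes bijective after applying $K\otimes_A-$, so its kernel is a torsion $A$-module. The kernel is also a finite $A\D$-module, hence it vanishes by Lemma~\ref{clear} with $N=0$. For the last assertion, write $U\otimes W$ as a direct sum of simple modules and apply $F$.
\end{proof}

\begin{cor}\label{equiv}
The functor $F$ is a monoidal equivalence from the category of finite-dimensional rational $\GL_2$-modules to $\T$, and $F(U)=\soc(A_{(z)}\otimes U)$. Every tensor module is a semisimple $A\D$-module, and $\T$ is generated by $\Omega$ and $A\omega^{-1}$ under tensor products, direct sums and direct summands.
\end{cor}
\begin{proof}
The functor is faithful because $F(U)$ spans $U_K$. A homomorphism $F(U)\to F(W)$ extends to a $K$-linear map $U_K\to W_K$, which commutes with $\D$ by the Leibniz rule. So $F$ is full by Proposition~\ref{generic}. It is essentially surjective by Proposition~\ref{charts}.

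We have $F(\kk_0)=A$, and the isomorphisms of Theorem~\ref{product} are restrictions of the identifications $U_K\otimes_KW_K=(U\otimes W)_K$. They are therefore natural and compatible with the associativity and unit constraints, so $F$ is monoidal.

Semisimplicity and the formula for the socle follow from Theorem~\ref{simple} by taking direct sums. Finally, $\kk_1$ is a summand of $V\otimes V$, so every simple rational module is a summand of some $V^{\otimes a}\otimes\kk_{-1}^{\otimes b}$. Now apply $F$, noting that $F(V)=\Omega$ and $F(\kk_{-1})=A\omega^{-1}$. The latter is the module denoted $A^{-2}$ in \cite{BN}.
\end{proof}

\end{document}
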